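\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[sort&compress,numbers]{natbib}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\del{\partial}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}

\title{Dyonic Taub-NUT-AdS in All Even Dimensions:\\
Unconstrained Thermodynamics and Classification of Phase Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry the unconstrained thermodynamics of \cite{AE} from four dimensions to dyonic Taub-NUT-AdS spaces of every even dimension $D$, over any Einstein-K\"ahler base, and we classify their phase diagrams. The action is obtained in closed form. The first law, Gibbs-Duhem and Smarr relations hold with independent nut, electric and magnetic charges. The $P-T$ diagram never has more than two critical points and has no triple point. When it contains a transition it is one of four types, which are separated by explicit inequalities. Two critical points can merge only at $r_0=n$, where the exponents are $(\beta,\gamma,\delta)=(1,2,3)$. Two features have no four-dimensional counterpart. For $D\ge 6$ a first-order line can end at zero temperature and finite pressure. Also, over complex hyperbolic space, the black holes without closed timelike curves have no phase transition for $D\le 20$, but they do have first-order transitions for every even $D\ge 22$.
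\end{abstract}

\section{Introduction}

The Taub-NUT metric \cite{taub,NUT} adds to the Schwarzschild solution a nut parameter $n$, and with it a Misner string \cite{misner}. It generalizes to every even dimension as a fibration over an Einstein-K\"ahler base \cite{bais,pagepope,bestiary}, and its charged versions were constructed in \cite{awad06,mannstelea}. The older treatments of its thermodynamics \cite{HHP,CEJM98,DK} hide the string by making time periodic. This ties the temperature to $n$, so that $n$ has no work term of its own.

Dropping the periodicity gives an unconstrained thermodynamics, in which $n$ varies freely and the entropy is a quarter of the horizon area. Several versions exist \cite{HKM,BGK,ww,eissa}. The one used here is due to Awad and Eissa \cite{eissa} and was adapted to AdS by Awad and Elkhateeb \cite{AE}. Its enthalpy is $M-n\phi_n$, where $\phi_n$ is the potential conjugate to $n$. For the four-dimensional spherical dyon, the authors of \cite{AE} found two critical points which can merge, as well as an inverted diagram with no first-order transition at low pressure. They asked what happens near the merged point and whether any fluid behaves in this way.

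Later work on these phases stayed in four dimensions. General charges and all three horizon geometries were treated in \cite{tharwat}, and black branes in the $n-T$ plane in \cite{branes}. First laws with rotation were given recently in \cite{wwrot,TA}. In higher dimensions, Wu and Wu \cite{ww1,ww2} derived mass formulas with additional secondary hairs, for solutions with no magnetic field on the boundary. They showed that the Komar integrals diverge for $D>4$, and suggested that the approach of \cite{eissa} might nevertheless work there. A first law of the type proposed in \cite{HKM} has also been obtained in Einstein-Gauss-Bonnet gravity \cite{diez}. To our knowledge, the unconstrained thermodynamics of the higher-dimensional dyon and its phases have not been worked out.

In this work we do both, for every $D=2k+2$, every base and all charges. We show that the enthalpy is always $M-n\phi_n$, with no secondary hair. For $D\ge6$ the equation of state acquires a magnetic term which is absent in four dimensions. Even so, a concavity argument determines the whole $P-T$ diagram. It is fixed by three combinations of the parameters, and the diagrams of \cite{AE,tharwat} form the slice on which one of them vanishes. Away from this slice we find transitions between extremal black holes and critical points at zero temperature. We obtain the exponents of the merged point, and show that for $D\ge6$ the phases around it are also electrically stable, which is not so in four dimensions. Finally, we ask whether a transition can occur in a spacetime with no Misner string and no closed timelike curve. Over complex hyperbolic space it can exactly when $D\ge22$.

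The plan is as follows. Section (2) sets up the geometry and the action in the neutral case. Section (3) adds the charges and derives the first law, Gibbs-Duhem and Smarr relations. Section (4) classifies the phase diagrams and then treats the special cases. Section (5) contains our conclusion.

\section{Taub-NUT-AdS Space Thermodynamics}

We start with the neutral solution, since its boundary terms carry over to the dyon. Let $B$ be an Einstein-K\"ahler space of real dimension $2k$, with ${\rm Ric}_B=\lambda\, g_B$, $\lambda=0,\pm1$, and K\"ahler form $J=d\vartheta$. Its volume is $\sigma$; if $B$ is not compact, $\sigma$ is the volume of a reference region. The metric is
\be\label{metric}
ds^2=-f(r)\,(dt+2n\vartheta)^2+\frac{dr^2}{f(r)}+\rho\, ds_B^2,\qquad \rho=r^2+n^2,\qquad n>0 .
\ee
Time is not identified. As in \cite{AE}, any Misner strings are left in place and no boundary term is attached to them. We write
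\be
\Lambda=-\frac{k(2k+1)}{L^2},\qquad P=-\frac{\Lambda}{8\pi},\qquad \bar P=\frac{8\pi P}{k}=\frac{2k+1}{L^2}.
\ee
In an orthonormal frame the Ricci tensor is diagonal, with
\be\label{ricci}
R_{00}=-R_{rr}=\frac{(\rho^kf')'}{2\rho^k}+\frac{2kn^2f}{\rho^2},\qquad
R_{ij}=\left[\lambda-\frac{r^2}{\rho^k}\left(\frac{\rho^kf}{r}\right)'\right]\frac{\delta_{ij}}{\rho}.
\ee

All our results are expressed through two families of odd functions,
\be
\cV_j(r)=\int_0^r\rho^j\,dr,\qquad \cW_j(r)=\sum_{i=0}^j\binom{j}{i}\frac{n^{2j-2i}\,r^{2i-1}}{2i-1},\qquad \cW_j'=\frac{\rho^j}{r^2}.
\ee
They satisfy
\be\label{ids}
\cW_j=2j\,\cV_{j-1}-\frac{\rho^j}{r},\qquad \cW_j=\cV_{j-1}+n^2\,\cW_{j-1}\quad (j\ge1),
\ee
because in each case both sides are odd and have the same derivative. The first identity also holds for $j=0$. The vacuum equations $R_{\mu\nu}=-\bar Pg_{\mu\nu}$ give
\be
f=\frac{r}{\rho^k}\left(\lambda\cW_k+\bar P\,\cW_{k+1}-2m\right).
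\ee

\subsection{Thermodynamics}

At a horizon $r_0>0$ the temperature is $T=(\lambda+\bar P\rho_0)/4\pi r_0$, with $\rho_0=r_0^2+n^2$. The action, including the Maxwell term needed later, is
\be\label{action}
I=-\frac{1}{16\pi}\int\!\sqrt g\,(\mathcal R-2\Lambda-F^2)-\frac{1}{8\pi}\oint\!\sqrt\gamma\,K+\frac1{8\pi}\oint\!\sqrt\gamma\left(\frac{2k}{L}+\dots\right).
\ee
It is integrated over $r_0<r<R$ and a Euclidean time interval $1/T$, with $n$ and the charges kept at their Lorentzian values. The dots are the usual local, parity-even counterterms \cite{bala,EJM,taylor}, which cancel the positive powers of $R$. The renormalized action is therefore the constant term of the large-$R$ expansion.

We do not need the higher counterterms explicitly. The odd part of $f$ is
\be\label{fodd}
f_{\rm odd}=-2m\,r^{1-2k}+O(r^{-1-2k}).
\ee
On the surface $r=R$, each higher counterterm is $\sqrt f\rho^k$ times a polynomial in $1/\rho$ and $n^2f/\rho^2$ with no constant term. If $f_{\rm odd}$ is dropped, this is an odd series in $R$ of order at most $R^{2k-1}$, so it has no constant term. Restoring $f_{\rm odd}$ changes it only by $O(R^{-2})$. The remaining boundary terms, in units of $\sigma/16\pi T$, are
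\be\label{bdry}
-\rho^kf'-2f(\rho^k)'+\frac{4k}{L}\sqrt f\rho^k,
\ee
and their constant term is $(4k+2)m-4km=2m$.

The bulk term is $2\bar P\,[\cV_k(R)-\cV_k(r_0)]$ in the same units. Eliminating $m$ by $f(r_0)=0$ and using (\ref{ids}), we find the Gibbs energy $G=TI$,
\be
G=\frac{\sigma}{8\pi}\left(m-\bar P\cV_k\right)=\frac{k\sigma}{8\pi}\left(\lambda\cV_{k-1}+\bar P\cV_k\right)-TS,\qquad S=\frac{\sigma\rho_0^k}{4}.
\ee
In thermodynamic expressions $\cV_j$ and $\cW_j$ are evaluated at $r_0$. We define the mass by
\be
M=\frac{k\sigma m}{4\pi},
\ee
which is the conserved mass found in \cite{ww1,ww2}. The neutral first law is a special case of the one derived next.

\section{Dyonic Taub-NUT-AdS Thermodynamics}

\subsection{Charges and Potentials}

We keep the metric (\ref{metric}) and take
\be
A=h(r)\,(dt+2n\vartheta)-Q_m\vartheta,\qquad F=h'\,dr\wedge(dt+2n\vartheta)-wJ,
\ee
where $w=Q_m-2nh$. Up to the closed form $Q_m\,dt/2n$, this is the ansatz of \cite{awad06}. Keeping that term lets us make $A$ regular at the horizon without relating the two charges.

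Maxwell's equations reduce to
\be\label{maxwell}
(\rho^kh')'=2nk\,\rho^{k-2}w .
\ee
One solution is $w=r/\rho^k$, and reduction of order gives the general one,
\be\label{wsol}
w=\frac{r}{\rho^k}\left[(2k-1)\,q_m\cW_k+2nq\right].
\ee
Here $q_m=w(\infty)$ is the magnetic field on the boundary. The electric flux $\sigma\rho^kh'/4\pi$ has constant term
\be\label{Qe}
Q_e=\frac{(2k-1)\,\sigma q}{4\pi}
\ee
at large $r$, which we take as the electric charge.

To solve Einstein's equations, define
\be
\cE=\rho\, h'^2+\frac{kw^2}{\rho},\qquad \chi=\frac{\rho^kh'w-(2k-1)\,q\,q_m}{n}.
\ee
By (\ref{wsol}), the large-$r$ expansion of $\chi$ has no constant term. Since $F^2=-2h'^2+2kw^2/\rho^2$, eqn.(\ref{maxwell}) implies
\begin{gather}
\cE'=-2r\left[(2k-1)h'^2+\frac{kw^2}{\rho^2}\right],\qquad \chi'=\rho^kF^2,\label{Eprime}\\
\left(\frac{\rho^k\cE}{r}\right)'=-\frac{\rho^k\cE}{r^2}+(k-1)\chi' .\label{Eint}
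\end{gather}
The field equations are $R_{\mu\nu}=-\bar Pg_{\mu\nu}+2F_{\mu\alpha}F_\nu{}^\alpha-F^2g_{\mu\nu}/2k$. By (\ref{ricci}), their components along $B$ read
\be\label{radial}
\frac{r^2}{\rho^k}\left(\frac{\rho^kf}{r}\right)'=\lambda+\bar P\rho-\frac{\cE}{k}.
\ee
The $00$ and $rr$ components are the derivative of this equation divided by $2r$, as one sees from (\ref{Eprime}). Using (\ref{Eint}) we can integrate it in every dimension,
\be\label{fsol}
f=\frac{r}{\rho^k}\left(\lambda\cW_k+\bar P\,\cW_{k+1}-2m-\frac{k-1}{k}\chi\right)+\frac{\cE}{k}.
\ee
This is the solution of \cite{AE} for $k=1$, and that of \cite{mannstelea,ww2} for $q_m=0$. Its odd part still has the form (\ref{fodd}).

Regularity of $A$ at the horizon requires $h(r_0)=0$. The electric potential is then $\phi_e=h(\infty)$, and $Q_m=w(r_0)=q_m+2n\phi_e$ is the magnetic field through the horizon, as in four dimensions. It is convenient to set
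\be
u=(2k-1)\,\phi_e,\qquad z=kQ_m-nu .
\ee
The identities (\ref{ids}) give
\be\label{ids2}
\frac{\rho^k}{r}=(2k-1)\cV_{k-1}-n^2\cW_{k-1},\qquad \frac{\rho^{k-1}}{r}=2(k-1)\cV_{k-2}-\cW_{k-1},
\ee
where terms with a factor $k-1$ are absent for $k=1$. Solving $w(r_0)=Q_m$ for $q$, and differentiating (\ref{wsol}), we get
\be\label{qreg}
q=u\,\cV_{k-1}-nz\,\cW_{k-1},\qquad h'(r_0)=\frac1{r_0}\left(u-\frac{knQ_m}{\rho_0}\right).
\ee
Substituting these in $\cE$ and $\chi$, and using (\ref{ids2}) with $(2k-1)q_m=(2k-1)Q_m-2nu$, gives
\begin{gather}
\cE(r_0)=u^2+\frac{z^2}{r_0^2}-\frac{k(k-1)Q_m^2}{\rho_0},\qquad \chi(r_0)=-2Y,\label{hor}\\
Y=k(k-1)Q_m^2\cV_{k-2}-u^2\cV_{k-1}-z^2\cW_{k-1}.
\end{gather}

\subsection{Thermodynamics}

The temperature $T=f'(r_0)/4\pi$ follows from (\ref{radial}) and (\ref{hor}),
\be\label{temp}
T=\frac{1}{4\pi r_0}\left[\lambda+\bar P\rho_0-\frac{u^2}{k}-\frac{z^2}{kr_0^2}+\frac{(k-1)Q_m^2}{\rho_0}\right].
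\ee
By (\ref{Eprime}), the right side of (\ref{radial}) increases for $r>0$. So if $r_0>0$ and $T\ge0$, then $f>0$ for all $r>r_0$, and $r_0$ is the outermost horizon.

On shell, $\mathcal R-2\Lambda-F^2=-2\bar P-F^2/k$. In units of $\sigma/16\pi T$ the bulk action is therefore $[2\bar P\cV_k+\chi/k]_{r_0}^R$. The counterterms may now also contain $w^2/\rho^2$. This quantity is $O(R^{-4})$ and its odd part is $O(R^{-3-2k})$, so the argument of section (2) is unchanged and the boundary terms still give $2m$. Hence
\be\label{G1}
G=\frac{\sigma}{8\pi}\left(m-\bar P\cV_k+\frac Yk\right).
\ee
The condition $f(r_0)=0$ reads
\be
2m=\lambda\cW_k+\bar P\cW_{k+1}+\frac{2(k-1)}{k}Y+\frac{\rho_0^k\,\cE(r_0)}{kr_0}.
\ee
With (\ref{ids}) and (\ref{temp}), eqn.(\ref{G1}) becomes
\be\label{G2}
G=\cH-TS,\qquad \cH=\frac{\sigma}{8\pi}\left(k\lambda\cV_{k-1}+k\bar P\cV_k+Y\right),\qquad S=\frac{\sigma\rho_0^k}{4}.
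\ee

Now regard $\cG(r_0)=\cH-TS$ as a function of $r_0$, with $T,P,n,Q_m,\phi_e$ as independent parameters. Since $\del Y/\del r_0=-\rho_0^{k-1}\cE(r_0)$, we have
\be\label{offshell}
\frac{\del\cG}{\del r_0}=\left[T(r_0)-T\right]\frac{\del S}{\del r_0},
\ee
where $T(r_0)$ is the right side of (\ref{temp}). The black holes are thus the stationary points of $\cG$, and the derivatives of $G$ may be taken at fixed $r_0$. This gives
\be
dG=-S\,dT+V\,dP+\phi_n\,dn+\phi_m\,dQ_m-Q_e\,d\phi_e,
\ee
with
\be
V=\sigma\cV_k,\qquad \phi_m=\frac{k\sigma}{4\pi}\left[(k-1)Q_m\cV_{k-2}-z\cW_{k-1}\right],\qquad \phi_n=\left(\frac{\del\cG}{\del n}\right)_{r_0}.
\ee
The entropy is a quarter of the area. The charge conjugate to $\phi_e$ agrees with the flux (\ref{Qe}), because $\del Y/\del u=-2q$.

Two scaling arguments relate these quantities to the mass. First, $Y$ is a quadratic form in $(\phi_e,Q_m)$, so (\ref{G1}) can be written as
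\be
2kG=M-2PV+Q_m\phi_m-Q_e\phi_e .
\ee
Second, $\cG$ has degree $2k-1$ when $r_0,n,Q_m$ have degree $1$, $T$ has degree $-1$ and $P$ has degree $-2$. Therefore
\be
(2k-1)G=TS-2PV+n\phi_n+Q_m\phi_m .
\ee
The difference of these two equations is the Gibbs-Duhem relation,
\be
G=M-TS-n\phi_n-Q_e\phi_e .
\ee
Eliminating $G$ gives the Smarr relation,
\be
(D-3)M=(D-2)(TS+n\phi_n)+(D-3)Q_e\phi_e+Q_m\phi_m-2PV .
\ee
The enthalpy is $H=G+TS+Q_e\phi_e=M-n\phi_n$, and $U=H-PV$ obeys the first law,
\be
dU=T\,dS+\phi_n\,dn+\phi_m\,dQ_m+\phi_e\,dQ_e-P\,dV .
\ee
For $k=\lambda=1$ and $\sigma=4\pi$ these reduce to the relations of \cite{AE}.

\section{Dyonic Taub-NUT-AdS Phases}

We fix $n$, $Q_m$ and $\phi_e$ and study the $P-T$ plane. This ensemble contains both the canonical and the mixed cases of \cite{AE}. As there, we compare the black holes with $r_0>0$, and the phase is the one with the lowest $G$. In terms of
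\begin{gather}
x=\frac{r_0^2}{n^2},\qquad \tau=4\pi nT,\qquad p=n^2\bar P,\\
a=\lambda-\frac{u^2}{k},\qquad b=\frac{(k-1)Q_m^2}{n^2},\qquad c=\frac{z^2}{kn^2},
\end{gather}
the equation of state (\ref{temp}) is
\be\label{eos}
\tau(x)=\frac1{\sqrt x}\left[a+p\,(x+1)-\frac cx+\frac{b}{x+1}\right].
\ee
Four dimensions is the slice $b=0$. We assume $c>0$, and return to $c=0$ at the end of subsection (4.2). Then $\cG\to+\infty$ as $r_0\to0$ and as $r_0\to\infty$, so the phase is the global minimum of $\cG$. It helps to allow all real $\tau$ at first and to impose $\tau>0$ afterwards.

\subsection{Critical Points}

Differentiating (\ref{eos}) gives
\be\label{N}
2x^{3/2}\,\tau'(x)=N(x,p)-a,\qquad N=p\,(x-1)+\frac{3c}{x}-b\,\frac{3x+1}{(x+1)^2},
\ee
and
\be
\del_xN=p-\psi(x),\qquad \psi=\frac{3c}{x^2}+b\,\frac{1-3x}{(x+1)^3}.
\ee
The key property of $\psi$ is that it decreases wherever it is positive. Indeed,
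\be
\psi'=-\frac{6c}{x^3}+\frac{6b\,(x-1)}{(x+1)^4},\qquad x\psi'+2\psi=\frac{2b\,(1-5x)}{(x+1)^4}.
\ee
The first formula gives $\psi'<0$ for $x\le1$, and the second gives $\psi'\le-2\psi/x$ for $x>1$. Also $\psi\to\infty$ as $x\to0$, and $\psi\to0$ as $x\to\infty$. So for each $p>0$ the equation $\psi(x)=p$ has exactly one root $\xi(p)$, and $\xi'<0$.

It follows that $N$, which tends to $+\infty$ at both ends, has a single stationary point in $x$. Its minimum value $\nu(p)=N(\xi(p),p)$ satisfies
\be\label{concave}
\nu'(p)=\xi(p)-1,\qquad \nu''(p)<0,\qquad \nu(p)\le N(1,p)=3c-b,
\ee
and $\nu\to-\infty$ as $p\to\infty$. There are three kinds of isobar.
\begin{itemize}
\item If $\nu(p)>a$, then $\tau(x)$ is increasing.
\item If $\nu(p)=a$, it is increasing with one stationary inflection, which is a critical point.
\item If $\nu(p)<a$, it has exactly one maximum $x_1$ and one minimum $x_2$, with $x_1<\xi<x_2$.
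\end{itemize}
A strictly concave function takes any value at most twice. Hence there are at most two critical points, in any dimension.

To locate them, set $p=\psi(x)$ and $a=N(x,\psi(x))\equiv A(x)$. With $\Theta=c-b\,x^3/(x+1)^3$, one finds
\be\label{crit}
p_c=\frac{3\Theta}{x^2}+\frac{b}{(x+1)^3},\qquad
A=\frac{3(2x-1)\Theta}{x^2}-\frac{b\,(3x+2)}{(x+1)^3},\qquad
\tau_c=\frac{8\Theta}{x^{3/2}}.
\ee
The critical temperature is positive exactly for $x<x_T$, where $x_T$ is the zero of $\Theta$, and $x_T=\infty$ if $b\le c$. On this range $p_c>0$ and $\tau_c$ is decreasing. Moreover, $x_T>1$ exactly when $b<8c$.

Since $A'=(x-1)\psi'$, the function $A$ rises from $-\infty$ for $x<1$ and falls for $x>1$, as long as $\psi>0$. Its values at $x=1$ and $x=x_T$ are
\be\label{athr}
a_*=3c-b,\qquad
a_T=\begin{cases}0,& b\le c,\\ -\left(b^{1/3}-c^{1/3}\right)^2\left(2b^{1/3}+c^{1/3}\right),& b>c.\end{cases}
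\ee
These two numbers determine how many roots $A(x)=a$ has in $(0,x_T)$, that is, how many critical points have positive temperature.

We also note that a critical point with $\tau_c\le0$ requires $a<0$. Such a point has $x\ge x_T$, so $b>c$. If $x_T\ge1$, then $a\le a_T<0$. If $x_T<1$, then $b>8c$, and (\ref{concave}) gives $a\le3c-b<0$.

\subsection{Phase Structure}

Let $\Sigma$ be the set of pressures with $\nu(p)<a$. By concavity, $\Sigma$ consists of an unbounded interval and at most one other interval, of the form $(0,p_a)$. Outside $\Sigma$ there is one black hole at each temperature.

For $p\in\Sigma$ and $\tau(x_2)<\tau<\tau(x_1)$, eqn.(\ref{offshell}) shows that $\cG$ has two minima $r_s<r_l$, with a maximum between them. The difference $G_l-G_s$ is positive at the lower end of this range of $\tau$ and negative at the upper end. Its derivative with respect to $T$ is $S_s-S_l<0$. There is therefore exactly one transition temperature $\tau_{tr}(p)$, and
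\be
\frac{dT_{tr}}{dP}=\frac{V_l-V_s}{S_l-S_s}>0 .
\ee
Each interval of $\Sigma$ thus carries one rising first-order line. Three phases never coexist, and $G$ is continuous. At an endpoint $p>0$ of $\Sigma$ the points $x_1$ and $x_2$ meet, so the line ends at a critical point. It remains to find what happens as $p\to\infty$ and as $p\to0$.

At high pressure, we use the fact that at any stationary point of $\tau(x)$,
\be\label{spin}
\tau=2\sqrt x\left[p-\frac{b}{(x+1)^2}\right]+\frac{2c}{x^{3/2}} .
\ee
For $p>b$ this gives $\tau_{tr}>\tau(x_2)\ge2(p-b)^{3/4}c^{1/4}$. So the unbounded line reaches arbitrarily high temperature.

At low pressure, suppose that an interval of $\Sigma$ reaches $p=0$. We first show that $x_1$, and hence $r_s$, stays bounded.
\begin{itemize}
\item If $a<0$, this follows from $N\ge-3b/x$ for $x\ge1$.
\item If $a>0$, or if $a=0$ and $b>c$, then $N(x,0)=3(c-b)/x+O(x^{-2})$ is less than $a$ at some fixed large $x$. This $x$ exceeds $x_1$ for small $p$.
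\item The case $a=0$, $b\le c$ does not arise. There $A>0$ for $x>1$, so $\nu(p)>0$ for small $p$.
\end{itemize}
Since $T_{tr}$ is bounded above as $p\to0$, the minimum value $\cG(r_s)$ stays bounded below. On the other hand, at $p=0$ and large $r_0$,
\be
\cG=\frac{k\sigma a\,r_0^{2k-1}}{8\pi(2k-1)}-\frac{T\sigma\rho_0^k}{4}+O(r_0^{2k-3}).
\ee
This is unbounded below if $T>0$, or if $T=0$ and $a<0$. As $r_s$ is a global minimum, we conclude that $\tau_{tr}(0^+)\le0$, with strict inequality when $a<0$.

For $a\ge0$ we can say more. The zeros of $\tau(x)$ are the positive roots of
\be
p\,x^3+(2p+a)\,x^2+(p+a+b-c)\,x-c=0,
\ee
and by Descartes' rule there is only one. So $\tau_{tr}$ never vanishes. It is positive at the upper end of each line, because all critical points have $\tau_c>0$ when $a\ge0$. It is therefore positive throughout, and a line that reaches $p=0$ does so at $\tau=0$.

We now restrict to $T>0$. A line whose upper end is a critical point with $\tau_c\le0$ disappears. Any other line survives above the pressure, if any, at which it crosses $T=0$. Counting the roots of $A(x)=a$ in $(0,x_T)$, we arrive at the following classification, valid for every even $D\ge4$, every base, and all charges with $c>0$.

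\begin{center}
\begin{tabular}{c|c|c|c}
Case & for $b<8c$ & for $b\ge8c$ & critical points with $T>0$\\ \hline
I & $a>a_*$ & $a\ge a_T$ & none\\
II & $a=a_*$ & --- & one, merged\\
III & $a_T<a<a_*$ & --- & two\\
IV & $a\le a_T$ & $a<a_T$ & one
\end{tabular}
\end{center}

\begin{enumerate}
\item[I.] There is a single first-order line, which extends to infinite $P$ and $T$.
\item[II.] Two first-order lines meet at a critical point with $r_0=n$, and the upper one extends to infinity.
\item[III.] A lower line ends at a critical point with $r_0>n$. An upper line starts at a critical point with $r_0<n$, at higher $P$ and $T$, and extends to infinity. There is no transition in between.
\item[IV.] A single line starts at a critical point with $r_0<n$ and extends to infinity. There is no transition at lower pressure.
\end{enumerate}
In Cases I--III the lowest line starts at the origin if $a\ge0$. If $a<0$, it starts at $T=0$ and a pressure $P_0>0$.

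This last possibility requires $a_T<0$, that is $b>c$, so it is absent in four dimensions. For $a_T<a<0$, two extremal black holes of different radii coexist at $P_0$. For $a=a_T<0$ there is instead a critical point exactly at $T=0$, with $p=(b^{1/3}-c^{1/3})^3$.

Zero-temperature transitions occur in every $D\ge6$. Take $\lambda=1$ and any charges with $0<c<b$, which forces $u\ne0$. Then rescale $\phi_e$ and $Q_m$ together until $a$ is slightly negative. For example, in $D=6$ the values $Q_m=n$ and $\phi_e=1/2$ give $(a,b,c)=(-1/8,\,1,\,1/8)$ and $a_T=-5/8$, which is Case I.

Finally, consider $c=0$. At a local maximum of $\tau(x)$ we have $p\le\psi(x)$, which implies $p<b/(x+1)^2$. Eqn.(\ref{spin}) then gives $\tau<0$. Two minima of $\cG$ at $T>0$ would be separated by a positive local maximum of $\tau$. So for $c=0$ there is no transition between these black holes at positive temperature.

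\subsection{Special Case: Merged Critical Points}

In Case II, eqn.(\ref{crit}) gives
\be\label{merged}
r_0=n,\qquad p_*=3c-\frac b4,\qquad \tau_*=8c-b .
\ee
An example in $D=6$ is $\lambda=1$, $Q_m=n$, $\phi_e=1/3$, for which $p_*=5/4$ and $\tau_*=3$.

Put $r_0=n(1+\epsilon)$ and $\Delta=p-p_*$. Using (\ref{N}) and $\psi'(1)=-6c$, the equation of state becomes
\be\label{landau}
\tau-\tau_*-2\Delta=4c\,\epsilon^3+\Delta\,\epsilon^2+O(\epsilon^4,\Delta\epsilon^3).
\ee
The term $\Delta\,\epsilon$, which is present at an ordinary critical point, is missing.

Set $\epsilon=\Delta y$ and divide by $\Delta^3$. As $\Delta\to0$, the coexistence conditions tend to the equal-area conditions for the cubic $4cy^3+y^2$. These have the nondegenerate solution $y=-1/(12c)\pm1/(4\sqrt3\,c)$. By the implicit function theorem this solution persists for small $\Delta$, and by subsection (4.2) it is the only one. On both sides of the merged point we therefore have
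\be
\tau_{tr}=\tau_*+2\Delta+O(\Delta^3),\qquad \frac{r_l-r_s}{n}=\frac{|\Delta|}{2\sqrt3\,c}+O(\Delta^2),
\ee
and in both phases $\del\tau/\del\epsilon=\Delta^2/(6c)+O(\Delta^3)$.

So the jump in volume is linear in $|T-T_*|$, while $C_P$ and the isothermal compressibility diverge as $|T-T_*|^{-2}$. On the critical isotherm $\Delta\simeq-2c\,\epsilon^3$. Also $C_V=0$, since at fixed $n$ both $S$ and $V$ depend only on $r_0$. The exponents are
\be
\alpha=0,\qquad\beta=1,\qquad\gamma=2,\qquad\delta=3
\ee
in every dimension.

The same values are known from the isolated critical point of third-order Lovelock gravity \cite{dolan}, but there $C_P$ vanishes. Here $\beta$ and $\gamma$ are doubled because, at fixed $b$ and $c$, the line $a=a_*$ is tangent to the critical curve $a=\nu(p)$. This tangency is the mechanism behind the double critical point of reentrant liquid mixtures, where doubled exponents have been measured \cite{NK}. Those mixtures provide the fluid analogy asked about in \cite{AE}.

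\subsection{Special Case: Four Dimensions}

For $k=1$ we have $b=a_T=0$ and $a_*=3c$. The canonical case of \cite{AE} has $a=1$ and $c=q_m^2/n^2$. Its mixed case has $a=1-\phi_e^2$ and $c=\phi_e^2$. The table then reproduces the thresholds $q_m=n/\sqrt3$ and $|\phi_e|=1/2,\,1$. It also shows that for $0<|q_m|<n/\sqrt3$, or $0<|\phi_e|<1/2$, where there is no critical point, a first-order transition occurs at every pressure.

In this dimension the line is elementary. With $s=r_0/n$, the function $\cG$ is proportional to $ps^3/3-\tau s^2/2+(a+p)s+c/s$, up to a constant. It has two minima at the same level $g$ exactly when
\be
\frac p3s^4-\frac\tau2s^3+(a+p)s^2-gs+c=\frac p3(s-s_s)^2(s-s_l)^2 .
\ee
Comparing coefficients gives $s_ss_l=\sqrt{3c/p}$ and
\be
\tau_{tr}^2=\frac{16p}{3}\left(a+p-\frac23\sqrt{3cp}\right),\qquad (s_l-s_s)^2=\frac3p\left(a+p-2\sqrt{3cp}\right).
\ee
This is the Reissner-Nordstr\"om-AdS coexistence curve \cite{SS} with the horizon curvature replaced by $a+p$.

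\subsection{Electrical Stability}

Comparing values of $G$ does not test stability under an exchange of electric charge \cite{CEJM99}. At fixed $P,n,Q_m$, the Hessian of $H(S,Q_e)$ is positive exactly when $\tau'(x)>0$ and the capacitance is positive. From (\ref{qreg}) and (\ref{ids}), the capacitance is
\be
\left(\frac{\del Q_e}{\del\phi_e}\right)_S=\frac{(2k-1)^2\sigma}{4\pi}\,\cW_k(r_0),
\ee
which increases with $r_0$.

In four dimensions $\cW_1=(r_0^2-n^2)/r_0$. The upper critical point of Case III and the critical point of Case IV have $r_0<n$. So does the small black hole along the line that starts there, since $x_1<\xi(p)<1$. All of these have negative capacitance.

For $k\ge2$, on the other hand, $\cW_k(n)\ge(k-1)\,n^{2k-1}>0$. Thus in $D\ge6$, for $a$ slightly below $a_*$, the phases that coexist near either critical point are both thermally and electrically stable.

\subsection{Causal Case}

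Let $B$ be complex hyperbolic space with $\lambda=-1$,
\begin{gather}
ds_B^2=2(k+1)\left[d\eta^2+\sinh^2\!\eta\,\cosh^2\!\eta\;e^2+\sinh^2\!\eta\;ds^2_{\mathbb{CP}^{k-1}}\right],\\
\vartheta=(k+1)\sinh^2\!\eta\;e,\qquad |\vartheta|^2=\frac{k+1}{2}\tanh^2\!\eta,
\end{gather}
where $e$ is the Hopf one-form of the unit sphere $S^{2k-1}$. The form $\vartheta$ is smooth, so there is no Misner string.

Outside the horizon $g^{tt}=-1/f+4n^2|\vartheta|^2/\rho$. If
\be\label{causal}
2(k+1)\,n^2f\le\rho
\ee
everywhere, then $t$ is a time function. If (\ref{causal}) fails at some $r$, the Hopf circles at that $r$ and large $\eta$ are closed and timelike. At large $r$, eqn.(\ref{causal}) requires $2(k+1)n^2\le L^2$, which for $k=1$ is the known bound \cite{AMR}. We work in the interior of this range,
\be\label{pmax}
p<p_{\max}=\frac{2k+1}{2k+2}.
\ee

In this range the exterior is free of closed timelike curves exactly when $r_0>0$. To see this, let $\tilde f=f-\rho/[2(k+1)n^2]$. Eqn.(\ref{radial}) gives
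\be
\frac{r^2}{\rho^k}\left(\frac{\rho^k\tilde f}{r}\right)'=(p-p_{\max})\frac{\rho}{n^2}-\frac{\cE}{k}<0 .
\ee
If $r_0>0$, then $\tilde f$ starts negative and stays negative, so (\ref{causal}) holds. At $r=0$ the same equation gives $\tilde f(0)>0$. So a horizon cannot lie at $r=0$, and a horizon with $r_0<0$ has closed timelike curves outside it. The black holes compared in this section are therefore precisely the causal ones.

Suppose first that $D\le20$, that is $k\le9$. From (\ref{eos}) and (\ref{N}),
\be
x^2\left(\frac{\tau}{\sqrt x}\right)'=1-p+\frac{u^2}{k}+\frac{2c}{x}-b\,\frac{2x+1}{(x+1)^2}.
\ee
Since $u+z/n=kQ_m/n$, the Cauchy-Schwarz inequality gives
\be
\frac{u^2}{k}+\frac{2c}{x}\ge\frac{2kQ_m^2}{n^2(x+2)} .
\ee
Therefore
\be\label{nogo}
x^2\left(\frac{\tau}{\sqrt x}\right)'\ge1-p+\frac{Q_m^2}{n^2}\,\frac{2(x-1)^2+(9-k)\,x}{(x+2)(x+1)^2}>0 .
\ee
So $T/r_0$ increases with $r_0$, and $T$ increases wherever it is positive. For all charges there is at most one causal black hole at each $T>0$, and there is no transition.

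Now let $D\ge22$. We look for a merged point with $\tau_*>0$ and $p_*<p_{\max}$. The condition $a=a_*$ reads $\lambda=\lambda_*$, where $\lambda_*=u^2/k+3c-b$. Both $\lambda_*$ and $p_*$ are quadratic in the charges. It is thus enough to find charges with
\be\label{goal}
b<8c,\qquad \lambda_*+\frac{p_*}{p_{\max}}<0,
\ee
since then $\lambda_*<0$, and a rescaling of the charges sets $\lambda_*=-1$.

Take $Q_m,z>0$ with $c=b/8$. Then $p_*=b/8$, and
\be
\frac1b\left(\lambda_*+\frac{p_*}{p_{\max}}\right)=\left(\sqrt{\frac{k}{k-1}}-\frac1{\sqrt8}\right)^2-\frac12+\frac{1}{8(2k+1)} .
\ee
The right side decreases with $k$. At $k=10$ it equals $187/252-\sqrt5/3$, which is negative because $187^2<5\cdot84^2$. So for every $k\ge10$, a slightly larger $z$ satisfies both conditions in (\ref{goal}).

These charges belong to Case II. At every pressure near $p_*$, other than $p_*$ itself, there is a first-order transition at positive temperature. Both phases are causal, and both are stable in the sense of subsection (4.5), since their radii are close to $n$. The transition persists under small changes of the charges, because $\nu(p)<a$ and $\tau_{tr}>0$ are open conditions.

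Together with (\ref{nogo}), this shows that in the range (\ref{pmax}) a phase transition between causal black holes is possible if and only if $D\ge22$.

\section{Conclusion}

We have constructed the unconstrained thermodynamics of dyonic Taub-NUT-AdS spaces in all even dimensions. The entropy is a quarter of the area, the enthalpy is $M-n\phi_n$, and the first law, Gibbs-Duhem and Smarr relations hold with all charges independent. The $P-T$ diagram is determined by the position of $a$ relative to the two thresholds (\ref{athr}). The two critical points found in \cite{AE} are the largest number possible in any of these dimensions, and they can merge only at $r_0=n$, with doubled exponents. The magnetic term that appears for $D\ge6$ produces transitions and critical points at zero temperature. For $D\ge22$, and in no lower dimension, it also produces transitions between hyperbolic black holes with no Misner string and no closed timelike curve.

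The classification compares solutions of the form (\ref{metric}) with $r_0>0$. For $n\ne0$ the metric continues smoothly to negative $r$ \cite{wormholes}. We have ruled out horizons with $r_0\le0$ in the causal case, but have not studied their role otherwise. The stability discussed here is thermodynamic, and we have not examined dynamical perturbations or less symmetric solutions. It would be interesting to know whether the negative capacitance in four dimensions signals a growing mode, and whether the bound of two critical points survives rotation.

\begin{thebibliography}{99}
\bibitem{AE} A. Awad and E. Elkhateeb, ``Dyonic Taub-NUT-AdS: Unconstraint Thermodynamics and Phase Structure,'' arXiv:2304.06705.
\bibitem{taub} A. H. Taub, Annals of Mathematics 53 (1951) 472.
\bibitem{NUT} E. Newman, L. Tamburino and T. Unti, J. Math. Phys. 4 (1963) 915.
\bibitem{misner} C. W. Misner, J. Math. Phys. 4 (1963) 924.
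\bibitem{bais} F. A. Bais and P. Batenburg, Nucl. Phys. B 253 (1985) 162.
\bibitem{pagepope} D. N. Page and C. N. Pope, Class. Quant. Grav. 4 (1987) 213.
\bibitem{bestiary} A. Awad and A. Chamblin, Class. Quant. Grav. 19 (2002) 2051; hep-th/0012240.
\bibitem{awad06} A. Awad, Class. Quant. Grav. 23 (2006) 2849; hep-th/0508235.
\bibitem{mannstelea} R. B. Mann and C. Stelea, Phys. Lett. B 632 (2006) 537; hep-th/0508186.
\bibitem{HHP} S. W. Hawking, C. J. Hunter and D. N. Page, Phys. Rev. D 59 (1999) 044033.
\bibitem{CEJM98} A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D 59 (1999) 064010.
\bibitem{DK} M. H. Dehghani and A. Khodam-Mohammadi, hep-th/0604171.
\bibitem{HKM} R. A. Hennigar, D. Kubiz\v{n}\'ak and R. B. Mann, Phys. Rev. D 100 (2019) 064055.
\bibitem{BGK} A. B. Bordo, F. Gray and D. Kubiz\v{n}\'ak, JHEP 07 (2019) 119; arXiv:1904.00030.
\bibitem{ww} S.-Q. Wu and D. Wu, Phys. Rev. D 100 (2019) 101501; arXiv:1909.07776.
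\bibitem{eissa} A. Awad and S. Eissa, Phys. Rev. D 105 (2022) 124034; arXiv:2206.09124.
\bibitem{tharwat} M. Tharwat, A. AlBarqawy, A. Awad and E. Elkhateeb, ``Dyonic Taub-NUT-AdS Spaces: Phase Structures of all Horizon Geometries,'' arXiv:2312.15811.
\bibitem{branes} A. AlBarqawy, A. Awad, E. Elkhateeb and M. Tharwat, ``Dyonic Taub-NUT-AdS Black Branes: Thermodynamics and Phase Diagrams,'' arXiv:2502.19511.
\bibitem{wwrot} D. Wu and S.-Q. Wu, ``Multihair thermodynamics of Kerr-Newman-NUT-AdS$_4$ spacetimes,'' arXiv:2606.03958.
\bibitem{TA} M. Tharwat and A. Awad, ``Kerr-NUT Thermodynamics: Misner Strings and Nut Charges,'' arXiv:2608.01152.
\bibitem{ww1} D. Wu and S.-Q. Wu, Phys. Rev. D 108 (2023) 064034; arXiv:2209.01757.
\bibitem{ww2} S.-Q. Wu and D. Wu, ``Consistent mass formulas for higher even-dimensional Reissner-Nordstr\"om-NUT-AdS spacetimes,'' arXiv:2306.00062.
\bibitem{diez} B. Diez, ``Thermodynamics of Lorentzian Taub-NUT spacetimes in Einstein-Gauss-Bonnet AdS gravity,'' arXiv:2609.13036.
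\bibitem{bala} V. Balasubramanian and P. Kraus, Commun. Math. Phys. 208 (1999) 413.
\bibitem{EJM} R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D 60 (1999) 104001.
\bibitem{taylor} M. Taylor-Robinson, ``More on counterterms in the gravitational action and anomalies,'' hep-th/0002125.
\bibitem{dolan} B. P. Dolan, A. Kostouki, D. Kubiz\v{n}\'ak and R. B. Mann, ``Isolated critical point from Lovelock gravity,'' arXiv:1407.4783.
\bibitem{NK} T. Narayanan and A. Kumar, Phys. Rep. 249 (1994) 135.
\bibitem{SS} E. Spallucci and A. Smailagic, Phys. Lett. B 723 (2013) 436.
\bibitem{CEJM99} A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D 60 (1999) 104026.
\bibitem{AMR} D. Astefanesei, R. B. Mann and E. Radu, JHEP 01 (2005) 049; hep-th/0407110.
\bibitem{wormholes} G. Cl\'ement, D. Gal'tsov and M. Guenouche, Phys. Rev. D 93 (2016) 024048.
\end{thebibliography}

\end{document}
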